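# Dispersive shock waves in non-integrable focusing media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulation theory describes the dam break for the focusing cubic Nonlinear Schrödinger (NLS) equation by a self-similar dispersive shock wave (DSW), even though the Whitham equations are not hyperbolic. This solution has been attributed to integrability. We prove that it survives every small smooth perturbation of the nonlinearity, so that weak focusing DSWs exist in any medium with a smooth local response and a focusing Kerr term. The harmonic edge obeys an exact algebraic law and generically moves faster than the minimal linear group velocity. The soliton edge, stationary in the cubic case, acquires a velocity with the sign of the quintic coefficient. For saturable media, this yields a modulational instability wedge with an expanding vacuum core.

## 1. Introduction

### 1.1 Focusing dispersive hydrodynamics

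A DSW is an expanding wavetrain that joins two non-oscillatory states, with a harmonic wave at one edge and a soliton at the other. Following Gurevich and Pitaevskii [1], it is modeled by a simple wave of the Whitham equations [2]. The review of El and Hoefer [3] presents this theory for integrable equations, and extends it to non-integrable ones by the DSW fitting method [4]. That method assumes that the modulation system is strictly hyperbolic and that the simple wave exists. It therefore does not apply to the focusing equation

$$
i\psi_t+\tfrac12\psi_{xx}+f(\rho)\psi=0,\qquad \rho=|\psi|^2,\quad f(0)=0,\quad f'>0. \tag{1.1}
$$

For $f(\rho)=\rho$, a self-similar modulation joining a plane wave to vacuum is nevertheless known [5–7]. Two complex conjugate characteristic velocities merge and become real along it. Its existence is ascribed in [3, Sec. 3.4] to the special structure of the NLS-Whitham equations. The same modulation governs the nonlinear stage of modulational instability (MI). Both roles have been confirmed by inverse scattering [8, 9].

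Much less is known for other $f$. Biondini, Li, Mantzavinos and Trillo [10] found similar oscillatory wedges numerically in several non-integrable models. They asked whether special solutions of the Whitham equations describe them, and what determines the amplitude at the center. The availability of such solutions is suggested in [11]. The edge speed is identified with the minimal linear group velocity heuristically in [10], and as a conjecture in [12]. We know of no construction of the modulation solution without integrability.

### 1.2 Aim of this paper

We construct this solution and determine its macroscopic properties. The plane wave on the left is normalized to unit density and zero velocity, and we take

$$
f(\rho)=\rho+\varepsilon g(\rho,\varepsilon),\qquad g\in C^\infty,\quad g(0,\varepsilon)=0. \tag{1.2}
$$

This includes the weak dam break for any fixed smooth nonlinearity $f_*$ with $f_*'(0)>0$. Indeed, measure density in units of the upstream value $\rho_0$ and velocity in units of $(\rho_0f_*'(0))^{1/2}$. Then (1.2) holds with

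$$
\varepsilon=\rho_0,\qquad g(\rho,0)=\beta\rho^2,\qquad \beta=\frac{f_*''(0)}{2f_*'(0)}. \tag{1.3}
$$

**Theorem.** *For all sufficiently small $|\varepsilon|$, the following hold.*

*(i) The Whitham system of (1.1), (1.2) has a self-similar solution on $s_-\le x/t<s_+$. It matches the plane wave at the harmonic edge $s_-$. It matches vacuum at $s_+$, where it degenerates to a bright soliton of speed $s_+=O(\varepsilon)$ and peak density $\rho_+=4+O(\varepsilon)$. It is the only such solution near the cubic one, in the sense of Sec. 4.2.*

*(ii) Let $h_2=f''(1)/f'(1)$ and $h_3=f'''(1)/f'(1)$, and let $Y$ be the positive root of*

$$
12(2+4h_2+h_3)Y^2-(6-36h_2+2h_2^2-15h_3)Y-(3-6h_2-h_2^2-3h_3)=0. \tag{1.4}
$$

*The wavenumber and speed of the harmonic edge are given exactly by*

$$
k_-^2=4f'(1)(1+Y),\qquad s_-=-(2Y+1)\sqrt{f'(1)/Y}. \tag{1.5}
$$

*Unless $8h_2+3h_3=0$, $|s_-|$ exceeds the minimal group velocity $2\sqrt{2f'(1)}$.*

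*(iii) If $g(\rho,0)=\beta\rho^2$, then*

$$
s_+=C_1\beta\varepsilon+O(\varepsilon^2),\qquad \rho_+=4+C_2\beta\varepsilon+O(\varepsilon^2),
$$

*where $C_1,C_2$ are the universal constants (4.11), and $C_1>0$.*

Like DSW fitting, these are statements about the modulation equations. We do not prove that solutions of (1.1) converge to the modulated wave.

Section 2 sets up the modulation system and revisits the integrable case. Section 3 constructs the DSW, Sec. 4 determines its edges and proves uniqueness, and Sec. 5 gives applications.

## 2. Modulation equations

### 2.1 Periodic solution

Traveling waves of (1.1) have the form

$$
\psi=\Phi(x-Vt)\,e^{i[Vx-(V^2/2-\Omega)t]},\qquad \tfrac12\Phi''+(f(\rho)-\Omega)\Phi=0.
$$

Let $F'=f$ with $F(0)=0$. The quantities $J=\operatorname{Im}(\bar\Phi\Phi')$ and $E=\frac12|\Phi'|^2+F-\Omega\rho$ are constant, and

$$
(\rho')^2=8P(\rho),\qquad P=\rho\,(E+\Omega\rho-F)-\tfrac12J^2. \tag{2.1}
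$$

We extend $g$ smoothly to $\rho<0$. The waves are labeled by $U=(c,q,a,I)$, with $a,q>0$ and $I=b^2$, by prescribing the velocity and three roots of $P$:

$$
V=2c-a,\qquad \rho_1=-a^2,\qquad \rho_2=(q-b)^2,\qquad \rho_3=(q+b)^2.
$$

We write $\delta=q^2-I$. For $\varepsilon=0$, the potential is $P_0=\frac12(\rho-\rho_1)(\rho-\rho_2)(\rho_3-\rho)$, and

$$
\Omega_0=q^2+I-\tfrac12a^2,\qquad J_0=a\delta,\qquad E_0=a^2(q^2+I)-\tfrac12\delta^2. \tag{2.2}
$$

In general, $P+\rho F$ is the quadratic that interpolates $\rho F$ at the three roots. Hence $P=QP_0$, where

$$
Q(\rho)=2(\rho F)[\rho_1,\rho_2,\rho_3,\rho]=1+O(\varepsilon)
$$

is a divided difference. Comparing Taylor coefficients at $\rho=0$ gives

$$
\begin{gathered}
J=J_0\sqrt{Q(0)},\qquad E=Q(0)E_0-\tfrac12Q'(0)J_0^2,\\
\Omega=Q(0)\Omega_0+Q'(0)E_0-\tfrac14Q''(0)J_0^2.
\end{gathered} \tag{2.3}
$$

Put $\rho=q^2+I-2qb\cos\varphi$ and $D=\rho+a^2$. The wavelength, the mass per period and the phase increment $\Theta=\oint J\rho^{-1}dx$ are

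$$
\begin{gathered}
L=\int_0^\pi\frac{d\varphi}{\sqrt{QD}},\qquad N=\int_0^\pi\frac{\rho\,d\varphi}{\sqrt{QD}},\\
\Theta=\pi-\delta\int_0^\pi\frac{d\varphi}{\sqrt D\,(a+\sqrt D)}+a\delta\int_0^\pi\frac{\sqrt{Q(0)/Q(\rho)}-1}{\rho}\,\frac{d\varphi}{\sqrt D}.
\end{gathered} \tag{2.4}
$$

The last formula follows from $\delta\int_0^\pi\rho^{-1}d\varphi=\pi$ for $\delta>0$. It continues $\Theta$, which is defined modulo $2\pi$, smoothly to $\delta\le0$. All these quantities are smooth and even in $b$, hence smooth in $I\ge0$ [13].

### 2.2 Whitham system and simple waves

Let $k=2\pi/L$, $n=N/L$ and $\bar u=V+\Theta/L$. Conservation of waves, mass, phase and momentum gives the Whitham system

$$
\begin{aligned}
k_t+(kV)_x&=0,& n_t+(nV+J)_x&=0,\\
\bar u_t+(V\bar u-\tfrac12V^2-\Omega)_x&=0,& (nV+J)_t+(nV^2+2VJ+E)_x&=0.
\end{aligned} \tag{2.5}
$$

For solutions that depend only on $\xi=x/t$, set $\tau=1/(V-\xi)$. Then (2.5) becomes

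$$
\begin{aligned}
dL/L&=\tau\,dV,& -dN/L&=\tau\,dJ,\\
d\Theta/L+dV&=\tau\,d\Omega,& -n\,dV-dJ-2J\,dL/L&=\tau\,dE.
\end{aligned} \tag{2.6}
$$

We abbreviate this as $\mathsf M\,dU=\tau\,\mathsf G\,dU$, where $\mathsf G=\partial(V,J,\Omega,E)/\partial U$. By (2.2),

$$
|\det\mathsf G|=8q(a^2+\rho_2)(a^2+\rho_3)\qquad(\varepsilon=0). \tag{2.7}
$$

A simple wave is thus a curve tangent to an eigenvector of $\mathsf T=\mathsf G^{-1}\mathsf M$, with a real eigenvalue $\tau\neq0$, along which $\xi=V-1/\tau$ is strictly monotone. The matrix $\mathsf T$ does not depend on $c$.

### 2.3 The integrable case

For $\varepsilon=0$, we use the classical diagonalization of (2.5) [14, 15]; see also [3, Secs. 2.3.2, 3.4]. The Riemann invariants are

$$
r_1=c+iq,\qquad r_3=c-a+ib,\qquad r_2=\bar r_1,\qquad r_4=\bar r_3,
$$

and the characteristic velocities are $V_j=V-L/(2\partial_jL)$, where $\partial_j=\partial/\partial r_j$. Equivalently, $\mathsf T$ multiplies $dr_j$ by $\tau_j=2\partial_jL/L$, so that

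$$
\tau_1=(L_a-iL_q)/L,\qquad \tau_3=-(L_a+2ibL_I)/L.
$$

With $\mu_1=-L_a/L-\tau$, $\mu_2=L_I/L$ and $a_3=c-a$, the simple wave equations read

$$
(\tau_1-\tau)\,dr_1=0,\qquad \mu_1\,da_3+\mu_2\,dI=0,\qquad \mu_1\,dI-4I\mu_2\,da_3=0. \tag{2.8}
$$

The known DSW is $r_1=i$, $\mu_1=\mu_2=0$. We call it the *cubic fan*.

To treat both of its edges at once, we introduce bipolar coordinates $X=e^\eta\ge1$ and $|\chi|<1$ by

$$
a=\frac{q\sqrt{1-\chi^2}}{X+\chi},\qquad I=\frac{q^2(X^2-1)}{(X+\chi)^2}. \tag{2.9}
$$

The harmonic limit is $\eta=0$ and the soliton limit is $\eta\to\infty$. One finds

$$
\begin{gathered}
\delta=\frac{q^2(1+2\chi X+\chi^2)}{(X+\chi)^2},\qquad D=\frac{2q^2\,(X-\sqrt{X^2-1}\cos\varphi)}{X+\chi},\\
(a^2+\rho_2)(a^2+\rho_3)=\frac{4q^4}{(X+\chi)^2},\qquad \frac{\partial(a,I)}{\partial(\eta,\chi)}=\frac{2q^3X}{\sqrt{1-\chi^2}\,(X+\chi)^3}.
\end{gathered} \tag{2.10}
$$

For $\varepsilon=0$, it follows that $L=(X+\chi)^{1/2}\,\Pi(X)/(\sqrt2\,q)$, where

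$$
\Pi(X)=\pi P_{-1/2}(X)=2\sqrt{\frac2{X+1}}\;K\Big(\frac{X-1}{X+1}\Big).
$$

Here $P_{-1/2}$ is the Legendre function and $K(m)$ is the complete elliptic integral of the first kind. Setting $\gamma=-\Pi'/\Pi$ and $\sigma=\frac12-X\gamma$, the chain rule gives

$$
-\frac{L_a}{L}=\frac{\sqrt{1-\chi^2}}{q}\,(X\sigma+\gamma),\qquad \frac{L_I}{L}=\frac{X+\chi}{2q^2}\,(\chi\sigma-\gamma). \tag{2.11}
$$

Legendre's equation $((X^2-1)\Pi')'=-\Pi/4$ implies $\gamma>0$ and $\gamma(1)=\frac18$. Since $K'>0$, we also have $\sigma>\gamma$. The logarithmic expansion of $K$ gives $\sigma=(\eta+\ln8)^{-1}+O(e^{-\eta})$ as $\eta\to\infty$, and this may be differentiated.

The cubic fan is therefore the graph

$$
\chi=\chi_0(\eta)=\gamma/\sigma\in(0,1),\qquad \chi_0(0)=\tfrac13,\quad \chi_0(\infty)=0.
$$

Introduce the weight $w=(1+\eta)e^{-\eta}$. By (2.11), there is $\kappa_0>0$ such that on $\chi=\chi_0$, for all $\eta\ge0$ and $\frac12\le q\le\frac32$,

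$$
w\tau\ge\kappa_0,\qquad w\operatorname{Re}(\tau-\tau_1)=2w\tau\ge\kappa_0,\qquad \partial_\chi(w\mu_2)\ge\kappa_0. \tag{2.12}
$$

We also need monotonicity of $\xi_0=-a+L/L_a$ along the fan. The wavelength satisfies the axisymmetric Laplace equation $L_{aa}+4IL_{II}+4L_I=0$. The tangent to the curve $L_I=0$ is $(da,dI)=(L_{II},-L_{aI})$, and in this direction

$$
d\xi_0=-\frac{L}{L_a^2}\,(L_{aa}\,da+L_{aI}\,dI)=\frac{L}{L_a^2}\,(4IL_{II}^2+L_{aI}^2).
$$

This is nonzero by (2.12); at $I=0$, note that $\partial_\chi$ is a multiple of $\partial_a$. Moreover, $\xi_0(0)=-2\sqrt2$, $\xi_0(\infty)=0$, and $d\xi_0/d\eta\sim\eta e^{-\eta}$ at infinity. Decreasing $\kappa_0$ if necessary, we obtain

$$
d\xi_0/d\eta\ge\kappa_0w. \tag{2.13}
$$

## 3. Construction of the non-integrable DSW

The eigenvalue $\tau$ is double on the cubic fan, and a perturbation may split it into a real or a complex pair. The DSW therefore cannot be obtained by perturbing an eigenvector field. Instead, we solve the simple wave equations for the *position* of the curve in terms of its *slope*. This must be done uniformly up to the soliton limit.

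### 3.1 Uniform estimates

Fix $\chi_1$ with $\sup\chi_0<\chi_1<1$, and consider the domain

$$
\eta\ge0,\qquad |\chi|\le\chi_1,\qquad \tfrac12\le q\le\tfrac32,\qquad |\varepsilon|\ \text{small}.
$$

Let $\mathcal B$ be the algebra of smooth functions of $(\eta,\chi,q,\varepsilon)$ on this domain that are bounded together with all their derivatives. We claim that

$$
\text{the entries of } w\mathsf T \text{ belong to }\mathcal B. \tag{3.1}
$$

By (2.9) and (2.10), $a,\delta\in e^{-\eta}\mathcal B$. Then (2.2) and (2.3) give $J,E\in e^{-2\eta}\mathcal B$ and $\Omega\in\mathcal B$, with $\Omega_\eta,\Omega_\chi\in e^{-\eta}\mathcal B$.

The integrals (2.4) are smooth for $\eta\le1$, so let $\eta\ge1$. Then

$$
D=\frac{2q^2}{1+\chi e^{-\eta}}\Big(1-\sqrt{1-e^{-2\eta}}\cos\varphi\Big)\asymp e^{-2\eta}+\varphi^2,
$$

and the integrals of $D^{-1/2}$, $D^{-1}$, $D^{-3/2}$ are of order $\eta$, $e^\eta$, $e^{2\eta}$, respectively.

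Both $D$ and $\rho=D-a^2$ are $O(D)$, as are all their derivatives. Any derivative that contains $\partial_\eta$ or $\partial_\chi$ is $O(\vartheta D)$, where $\vartheta=e^{-\eta}+e^{-2\eta}/D=O(1)$. Such derivatives of the integrands of $L$ and $N$ are therefore $O(\vartheta D^{-1/2})$ and $O(\vartheta D^{1/2})$. All derivatives of the two integrands in $\Theta$ are $O(D^{-1})$. Integration yields

$$
\Big(\frac{L}{1+\eta}\Big)^{\pm1},\quad L_\eta,\quad L_\chi,\quad N,\quad e^\eta N_\eta,\quad e^\eta N_\chi,\quad \Theta\ \in\ \mathcal B.
$$

By the Jacobian in (2.10), the derivatives with respect to $U$ are combinations of $e^\eta\partial_\eta$, $e^\eta\partial_\chi$ and $\partial_q$ with coefficients in $\mathcal B$. Hence, in the coordinates $U$,

$$
dL,\,d\Theta\in e^\eta\mathcal B,\qquad dN,\,dV,\,d\Omega\in\mathcal B,\qquad dJ,\,dE\in e^{-\eta}\mathcal B.
$$

Now multiply the $J$ and $E$ rows of (2.6) by $e^\eta$, which does not change $\mathsf T$. The resulting matrices $\mathsf G$ and $w\mathsf M$ have entries in $\mathcal B$. By (2.7) and (2.10), the new $\det\mathsf G$ is bounded away from zero for $\varepsilon=0$, and hence for small $\varepsilon$. This proves (3.1).

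### 3.2 Reduction to an implicit ODE

We seek a curve parametrized by $\eta\in[0,\infty)$, and write

$$
\chi=\chi_0+y,\qquad y'=v,\qquad r_1'=e^{-\eta}\nu,\qquad \Lambda=w\tau,
$$

where primes now denote $d/d\eta$ and $r_1=c+iq$. The scaled tangent $\mathbf t=e^\eta U'$ is affine in $v$, $\operatorname{Re}\nu$ and $\operatorname{Im}\nu$, with coefficients in $\mathcal B$. The simple wave equations become

$$
(w\mathsf T-\Lambda)\,\mathbf t=0. \tag{3.2}
$$

We regard (3.2) as four real algebraic equations for $(\nu,\Lambda,y)$, with parameters $(\eta,q,v,\varepsilon)$ and $|v|\le1$. For $\varepsilon=0$, they have the solution $(0,\Lambda_0(\eta,q),0)$ for every $v$.

By (2.8), the Jacobian at this solution is block diagonal. The block for $\nu$ is multiplication by $w(\tau_1-\tau)$. The block for $(\Lambda,y)$ is

$$
\begin{pmatrix}t_3&t_I\\ t_I&-4It_3\end{pmatrix}
\begin{pmatrix}-1&\partial_\chi(w\mu_1)\\0&\partial_\chi(w\mu_2)\end{pmatrix},\qquad (t_3,t_I)=e^\eta(a_3',I').
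$$

The first factor has determinant $-(t_I^2+4It_3^2)$. The vector $(t_3,t_I)$ is the image of $(1,\chi')$ under a uniformly invertible matrix, by (2.10). At $\eta=0$, where $I$ vanishes, $t_I=2q^2/(1+\chi)^2$. This determinant is therefore bounded away from zero. With (2.12), both blocks are uniformly invertible.

In view of (3.1), the implicit function theorem applies uniformly in $\eta$. There is $\kappa_1>0$ such that, for small $\varepsilon$, the only solution of (3.2) within distance $\kappa_1$ of $(0,\Lambda_0,0)$ is

$$
y=\varepsilon S,\qquad \nu=\varepsilon Z,\qquad \Lambda=\Lambda_0+\varepsilon\Lambda_1.
$$

The functions $S,Z,\Lambda_1$ of $(\eta,q,v,\varepsilon)$ are bounded together with all their derivatives. Suppressing their dependence on $\varepsilon$, we are left with

$$
y=\varepsilon S(\eta,q,y'),\qquad q'=\varepsilon e^{-\eta}\operatorname{Im}Z(\eta,q,y'),\qquad q(0)=1. \tag{3.3}
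$$

The variable $c$ follows by quadrature.

### 3.3 Solution of the implicit ODE

The system (3.3) is singularly perturbed, and the coefficient $S_v$ may vanish or change sign. We solve it by an iteration of the kind used for invariant manifolds [16, 17], which needs no sign condition. Extend $S$ and $Z$ to $\eta\in\mathbb R$, with bounded derivatives and so that they vanish for $\eta\le-1$.

Let $\|v\|_{C^4(\mathbb R)}\le1$, and let $q=q[v]$ solve the second equation of (3.3) with $y'$ replaced by $v$. Gronwall's inequality gives

$$
\|q-1\|_{C^5}\le C|\varepsilon|,\qquad \|q[v_1]-q[v_2]\|_\infty\le C|\varepsilon|\,\|v_1-v_2\|_\infty.
$$

Differentiating the first equation of (3.3) suggests defining the next iterate $\tilde v$ by

$$
\tilde v-B\tilde v'=R,\qquad B=\varepsilon S_v,\qquad R=\varepsilon(S_\eta+S_qq'), \tag{3.4}
$$

with coefficients evaluated at $(\eta,q,v)$. Both $B$ and $R$ are $O(\varepsilon)$ in $C^4$.

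Let $\phi_t$ be the flow of the vector field $B(\eta)\partial_\eta$. The unique bounded solution of (3.4) is

$$
\tilde v(\eta)=\int_0^\infty e^{-t}R(\phi_t(\eta))\,dt,
$$

and $\|\tilde v\|_\infty\le\|R\|_\infty$. The first four $\eta$-derivatives of $\phi_t$ are $O(e^{C|\varepsilon|t})$. Thus $\|\tilde v\|_{C^4}\le C|\varepsilon|\le1$ for small $\varepsilon$.

The difference of two iterates satisfies (3.4) with coefficient $B_1$ and right-hand side $R_1-R_2+(B_1-B_2)\tilde v_2'$. Therefore

$$
\|\tilde v_1-\tilde v_2\|_\infty\le C|\varepsilon|\,\|v_1-v_2\|_\infty.
$$

The iterates converge uniformly. Being bounded in $C^4$, they also converge in $C^3$, to a fixed point $v$ with $\|v\|_{C^3}=O(\varepsilon)$. The function $y=\varepsilon S(\eta,q,v)$ satisfies $y'=v$ by (3.4), and so solves (3.3).

### 3.4 Matching conditions

Along this solution, $r_1'=O(\varepsilon e^{-\eta})$, while $y$, $q-1$ and $\Lambda-\Lambda_0(\eta,1)$ are $O(\varepsilon)$ in $C^1$. Since $\xi=2c-a-w/\Lambda$, we obtain from (2.12) and (2.13)

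$$
\xi'=\xi_0'+O(\varepsilon w)\ge\tfrac12\kappa_0w.
$$

Thus $\xi$ maps $[0,\infty)$ diffeomorphically onto a bounded interval $[s_-,s_+)$, and the curve is a simple wave.

At $\eta=0$ the amplitude vanishes, $n=q^2=1$, and $\bar u=V+J$. The plane wave is matched by the choice

$$
2c(0)=a\big(1-\sqrt{Q(0)}\big)\Big|_{\eta=0}=O(\varepsilon). \tag{3.5}
$$

Both $I'$ and $\xi'$ are positive there, so the amplitude grows like $(\xi-s_-)^{1/2}$. We call an edge with $dI/d\xi$ finite and nonzero *regular*.

As $\eta\to\infty$, $r_1$ tends to a limit $c_\infty+iq_\infty=i+O(\varepsilon)$, while $a,\delta\to0$ and $L\to\infty$. Hence $k,n,J,E\to0$, and the densities and fluxes of waves, mass and momentum match vacuum continuously. The limiting wave is a bright soliton. Since $V-\xi=w/\Lambda\to0$, it travels with the edge, and

$$
s_+=2c_\infty,\qquad \rho_+=4q_\infty^2. \tag{3.6}
$$

This proves the existence statement in (i).

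## 4. Fitting the focusing DSW

### 4.1 Harmonic edge

This subsection applies to any smooth $f$ with $f'>0$; no small parameter is needed.

We use the Hamiltonian form of the modulation equations (see [18]). Let angle brackets denote period averages, and define

$$
\alpha=\frac{J-n(\bar u-V)}{k},\qquad \mathcal A=\frac1{2\pi}\oint\frac{(\rho')^2}{4\rho}\,dx,\qquad H=\big\langle\tfrac12|\psi_x|^2-F\big\rangle.
$$

The action $\mathcal A$ satisfies $k\,d\mathcal A=dE+n\,d\Omega-(\bar u-V)\,dJ$. Also,

$$
H=\tfrac12nV^2+\bar uJ+k\mathcal A-E-\Omega n.
$$

It follows that

$$
dH=kV\,d\alpha+(V\alpha+\mathcal A)\,dk+(nV+J)\,d\bar u+(V\bar u-\tfrac12V^2-\Omega)\,dn,
$$

and that (2.5) is equivalent to

$$
k_t+(H_\alpha)_x=\alpha_t+(H_k)_x=n_t+(H_{\bar u})_x=\bar u_t+(H_n)_x=0. \tag{4.1}
$$

Put $f_j=n^jf^{(j)}(n)$. Small waves are smoothly parametrized by $(q,J,V,I)$. At $I=0$,

$$
n=q^2,\qquad \bar u=V+J/n,\qquad k^2=-4P''(n)=4(J^2/n^2+f_1),\qquad \alpha_I=-2J/(kn).
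$$

For $J>0$, therefore, $(k,\alpha,n,\bar u)$ are smooth coordinates up to the harmonic limit. In that limit $J/n$ equals $W(k,n)=(k^2/4-f_1)^{1/2}$.

We need $H$ to second order in $\alpha$. With $\varkappa=n\langle1/\rho\rangle-1$, we have the exact relations $k\alpha=-J\varkappa$ and

$$
H=\tfrac12n\bar u^2+\bar uk\alpha+\frac{k^2\alpha^2}{2n}\Big(1+\frac1\varkappa\Big)+\Big\langle\frac{\rho_x^2}{8\rho}-F\Big\rangle.
$$

The profile equation $\rho''=4P'(\rho)$ gives the Stokes expansion

$$
\rho=n\big(1+A_1\cos\theta+A_2\cos2\theta+O(A_1^3)\big),\qquad A_2=\frac{3f_1+f_2}{3k^2}A_1^2+O(A_1^4).
$$

Up to $O(A_1^6)$,

$$
\begin{aligned}
\varkappa&=\tfrac12(A_1^2+A_2^2)-\tfrac34A_1^2A_2+\tfrac38A_1^4,\\
\langle\rho_x^2/8\rho\rangle&=\tfrac18nk^2\big(\tfrac12A_1^2+2A_2^2-\tfrac34A_1^2A_2+\tfrac18A_1^4\big),\\
\langle F\rangle&=F(n)+n\big(\tfrac14f_1(A_1^2+A_2^2)+\tfrac18f_2A_1^2A_2+\tfrac1{64}f_3A_1^4\big).
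\end{aligned}
$$

Eliminating $A_1$ and $A_2$, we find

$$
\begin{gathered}
\langle\rho_x^2/8\rho-F\rangle=-F(n)+n\big(\tfrac12W^2\varkappa+\Gamma\varkappa^2\big)+O(\varkappa^3),\\
\Gamma=\frac{12f_1-2k^2-f_3}{16}-\frac{(3f_1+f_2)^2}{12k^2}.
\end{gathered}
$$

Now $\varkappa=-k\alpha/(nW)+O(\alpha^2)$. The sum $\frac12nW^2\varkappa+k^2\alpha^2/(2n\varkappa)$ is stationary at this leading value, so the correction does not contribute at second order. Hence

$$
\begin{gathered}
H=\tfrac12n\bar u^2-F(n)+\alpha\omega+\tfrac12H_2\alpha^2+O(\alpha^3),\\
\omega=k(\bar u-W),\qquad H_2=\frac{k^2}{n}\Big(1+\frac{2\Gamma}{W^2}\Big).
\end{gathered}
$$

At a regular edge, the tangent to the simple wave has $d\alpha\ne0$. Evaluating (4.1) at $\alpha=\bar u=0$, the $\alpha$ equation gives $\xi=\omega_k$. The other three equations are then

$$
\begin{gathered}
\omega_n\,dn+k\,d\bar u+H_2\,d\alpha=0,\\
\xi\,dn=n\,d\bar u+k\,d\alpha,\qquad \xi\,d\bar u=-f'\,dn+\omega_n\,d\alpha.
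\end{gathered}
$$

They are solvable with $d\alpha\ne0$ only if

$$
H_2+\frac{n\omega_n^2+2\xi k\omega_n-k^2f'}{\xi^2+f_1}=0. \tag{4.2}
$$

The left-hand side is the nonlinear frequency shift, including the effect of the induced mean flow. Its product with $\omega_{kk}$ is the Benjamin–Feir index studied in [2, 18, 19]. Here its vanishing selects the edge wavenumber.

We substitute

$$
k^2=4(W^2+f_1),\qquad \xi=-\frac{2W^2+f_1}{W},\qquad \omega_n=\frac{k(f_1+f_2)}{2nW},
$$

and set $Y=W^2/f_1$, $h_j=f_j/f_1$. Then (4.2) becomes

$$
\frac12-\frac{h_3}8-\frac{(3+h_2)^2}{24(Y+1)}+\frac{Y\big[(1+h_2)(h_2-3)-4(3+2h_2)Y\big]}{4(4Y+1)(Y+1)}=0.
$$

Clearing denominators gives (1.4), and (1.5) follows.

In the cubic case, (1.4) reads $3(2Y-1)(4Y+1)=0$, which recovers $k_-^2=6$ and $s_-=-2\sqrt2$. For small $\varepsilon$ there is exactly one positive root, $Y=\frac12-2h_2-\frac34h_3+O(\varepsilon^2)$. Finally,

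$$
s_-^2=8f_1+f_1(2Y-1)^2/Y, \tag{4.3}
$$

and the left-hand side of (1.4) equals $\frac92(8h_2+3h_3)$ at $Y=\frac12$. This proves (ii). Under (1.3), $|s_-|$ exceeds the minimal group velocity by the factor $1+8\beta^2\varepsilon^2+O(\varepsilon^3)$.

### 4.2 Uniqueness

Consider simple waves that match the plane wave at $\eta=0$, are written as in Sec. 3.2, and satisfy on $[0,\infty)$

$$
|(\nu,\Lambda-\Lambda_0,y)|\le\kappa_1,\qquad |y'|,\,|y''|\le1,\qquad |q-1|\le\tfrac12.
$$

Every such wave solves (3.3). We show that there is only one.

At $\eta=0$, the solution of (3.2) has $t_I\neq0$ for every $v$. By (4.2), it has $W=a\sqrt{Q(0)}$ equal to a value independent of $v$. Since $\partial_\chi W\neq0$ there, this fixes $\chi$, and so

$$
S_v(0,q,v)=0.
$$

The differences $\Delta y,\Delta q$ of two solutions therefore satisfy

$$
\begin{aligned}
\Delta y&=\varepsilon B_1\Delta y'+O(\varepsilon)\Delta q,\\
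\Delta q'&=\varepsilon e^{-\eta}\big(B_2\Delta y'+O(1)\Delta q\big),
\end{aligned}
$$

where $B_1,B_2,B_2'$ are bounded and $B_1(0)=0$.

The supremum of $|\Delta y|$ is either attained at $\eta=0$, or approached along a sequence on which $\Delta y'\to0$. In both cases, $\|\Delta y\|_\infty\le C|\varepsilon|\,\|\Delta q\|_\infty$. Integrating the second equation by parts, with $\Delta q(0)=0$, gives

$$
\|\Delta q\|_\infty\le C|\varepsilon|\,(\|\Delta q\|_\infty+\|\Delta y\|_\infty).
$$

Thus $\Delta y=\Delta q=0$ for small $\varepsilon$, and $c$ is fixed by (3.5). This completes the proof of (i).

### 4.3 Soliton edge

By Sec. 3.3, $r_1'=\varepsilon e^{-\eta}Z_0(\eta)+O(\varepsilon^2e^{-\eta})$, where $Z_0$ is the value of $Z$ at $q=1$, $v=\varepsilon=0$. It therefore suffices to linearize (2.6) pointwise along the cubic fan. The result is linear in $\beta$, so we take $\beta=1$.

*The unperturbed curve.* Write $A=a^2$. With $q=1$ and $c=0$,

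$$
V=-a,\qquad \Omega=2-\delta-\tfrac12A,\qquad J=a\delta,\qquad E=A(2-\delta)-\tfrac12\delta^2.
$$

At points of the fan, (2.6) holds for all directions $(da,d\delta)$, by (2.8). Its last equation then gives

$$
\tau=\frac a{A+\delta},\qquad n=\delta+\frac{4A(1-\delta)}{A+\delta}. \tag{4.4}
$$

Homogeneity of $L$ gives $aL_a+L_q=-L$ on the fan, so that

$$
\tau-\tau_1=\frac{2a-i\delta}{A+\delta}. \tag{4.5}
$$

Inserting (4.4) into the mass equation $dn+\tau(n\,dV+dJ)=0$ yields, along the fan,

$$
4aI(2\delta-A)\,da+\big[(A+\delta)(2A-\delta)+4AI\big]\,dI=0. \tag{4.6}
$$

Since $\chi_0>0$, (2.9) and (2.10) show that $0<A<\delta\le1$. By (4.6), $I'$ cannot vanish for $\eta>0$, as $a'$ would then vanish too. Hence $I$ increases from $0$ to $1$, while $a$ runs from $a_-=1/\sqrt2$ to $0$.

*The perturbation.* To first order, $Q=1+\frac23\varepsilon(\rho+2\Omega)$. Let a dot denote the coefficient of $\varepsilon/3$ at fixed $U$. From (2.3), (2.4) and the identity $\oint P_0'(\rho)\,dx=0$,

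$$
\begin{gathered}
\dot L=-N-2\Omega L,\qquad \dot N=-\tfrac13(10\Omega N+2EL),\qquad \dot\Theta=-JL,\\
\dot J=2\Omega J,\qquad \dot\Omega=4\Omega^2+2E,\qquad \dot E=4\Omega E-J^2.
\end{gathered}
$$

Multiply (2.6) by $L$, and treat $\lambda=L\tau$ as an independent unknown. The first-order residuals of the four equations are

$$
\begin{aligned}
R_V&=d\dot L,\qquad R_J=-d\dot N-\lambda\,d\dot J,\qquad R_\Omega=d\dot\Theta+\dot L\,dV-\lambda\,d\dot\Omega,\\
R_E&=-\dot N\,dV-\dot L\,dJ-L\,d\dot J-2\dot J\,dL-2J\,d\dot L-\lambda\,d\dot E.
\end{aligned}
$$

Using $dL=\lambda\,dV$, $dN=-\lambda\,dJ$ and (4.4), the forms $\mathcal R=(A+\delta)R/L$ are polynomial:

$$
\begin{aligned}
\mathcal R_V={}&a(4+\delta+A)\,da+(3A+2\delta)\,d\delta,\\
\mathcal R_J={}&a(\delta^2-8\delta+14A\delta-12A)\,da+(2A^2+16A\delta-24A-4\delta^2)\,d\delta,\\
\mathcal R_\Omega={}&(16A+4\delta-10A\delta-2\delta^2-5A^2)\,da+a(16-7\delta-3A)\,d\delta,\\
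\mathcal R_E={}&\tfrac13(14\delta^3-20\delta^2+204A\delta-67A\delta^2-176A+64A^2-43A^2\delta)\,da\\
&+a(20A+8\delta-15A\delta-7\delta^2-2A^2)\,d\delta.
\end{aligned}
$$

By (2.2), the $r_1$ row of $\mathsf G^{-1}$ at $q=1$, $\varepsilon=0$ is the functional

$$
\ell(\mathcal R)=\frac{\mathcal R_V}2-\frac{(2ia-\delta)\mathcal R_\Omega+(a+2i)\mathcal R_J+\mathcal R_E}{4i(A-\delta+2ia)}.
$$

The denominator cancels, leaving

$$
\begin{aligned}
\ell(\mathcal R)={}&\Big[\tfrac a3(9A+10\delta-16)+\tfrac i6(7A\delta-10\delta^2-16A+16\delta)\Big]da\\
&+\big[2A-\delta+ia(\delta-2)\big]d\delta.
\end{aligned} \tag{4.7}
$$

For $\varepsilon=0$, the $r_1$ component of the equations is $(L\tau_1-\lambda)\,dr_1=0$ at every point. Since $dr_1=O(\varepsilon)$, the shifts of $U$ and $\lambda$ do not contribute at first order. Thus $L(\tau-\tau_1)\,dr_1=\frac\varepsilon3\ell(R)$, and (4.5), (4.7) give

$$
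dr_1=\frac\varepsilon3\left[\frac{9A+10\delta-16}6\,da+(a+i)\,dI+\frac{4A}3\,\frac{2I\,da-3i\,dI}{\delta+2ia}\right]. \tag{4.8}
$$

By (3.5), the initial value is $r_1(0)=i-\varepsilon a_-/4+O(\varepsilon^2)$. Integration by parts gives $\int\delta\,da=-a_-+\int a\,dI$. The real boundary terms then cancel, and up to $O(\varepsilon^2)$,

$$
c_\infty=\frac{8\varepsilon}9\int\frac{a(\delta^2+A)\,dI+AI\delta\,da}{\delta^2+4A}, \tag{4.9}
$$

$$
q_\infty=1+\frac\varepsilon3-\frac{4\varepsilon}9\int\frac{A(3\delta\,dI+4aI\,da)}{\delta^2+4A}. \tag{4.10}
$$

Eliminating $da$ with (4.6) and recalling (3.6), we obtain (iii) with

$$
\begin{aligned}
C_1&=\frac49\int_0^1\frac{a\,\big[9\delta^3-A\delta^2-2A^2\delta+4A(\delta-A)\big]}{(2\delta-A)(\delta^2+4A)}\,dI,\\
C_2&=\frac83-\frac{32}9\int_0^1\frac{A\,(7\delta^2-2A^2-4A)}{(2\delta-A)(\delta^2+4A)}\,dI.
\end{aligned} \tag{4.11}
$$

Here $\delta=1-I$, and $a=a(I)$ is the cubic fan. Because $0<A<\delta$, both integrands are bounded, and the bracket in $C_1$ exceeds $6\delta^3$. Hence $C_1>0$, and the theorem is proved.

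## 5. Applications

### 5.1 Riemann problem and the MI wedge

Let $f_*$ be a fixed smooth nonlinearity with $f_*'(0)>0$. In unscaled variables, the soliton edge of a weak DSW moves relative to the upstream fluid with velocity

$$
s_+(\rho_0)=C_1\beta\sqrt{f_*'(0)}\;\rho_0^{3/2}+O(\rho_0^{5/2}).
$$

Consider left and right plane waves $(\rho_{\rm l},u_{\rm l})$ and $(\rho_{\rm r},u_{\rm r})$ of small density. By the Galilean and reflection symmetries, each can be joined to vacuum by a DSW. The two DSWs do not overlap if

$$
u_{\rm r}-u_{\rm l}\ge s_+(\rho_{\rm l})+s_+(\rho_{\rm r}). \tag{5.1}
$$

They then form a self-similar modulation solution of the Riemann problem, with vacuum between them.

The MI wedge corresponds to equal left and right states. In the cubic case, (5.1) holds with equality and the two soliton edges meet at the center. This coincidence is lost when $f_*''(0)\ne0$:

- If $f_*''(0)<0$, the wedge exists for small $\rho_0$ and has a vacuum core $|x|<|s_+|t$.
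- If $f_*''(0)>0$, the two DSWs overlap, and this construction does not describe the center of the wedge.

### 5.2 Saturable media

For $f_*=\rho/(1+\rho/\rho_{\rm s})$, we have $\beta=-1/\rho_{\rm s}$. The weak wedge thus has a vacuum core, whose half-width grows at the rate $C_1\rho_0^{3/2}/\rho_{\rm s}$ to leading order.

With $p=\rho_0/(\rho_{\rm s}+\rho_0)$, we have $h_2=-2p$ and $h_3=6p^2$. The edge law (1.4) becomes

$$
24(1-p)(1-3p)Y^2-(6+72p-82p^2)Y-(3+12p-22p^2)=0.
$$

For $\frac13\le p\le\frac23$, the left-hand side is negative for all $Y>0$. Since Sec. 4.1 needs no small parameter, no simple wave with a regular harmonic edge exists when $\rho_{\rm s}/2\le\rho_0\le2\rho_{\rm s}$.

Some restriction on the size of the perturbation is therefore necessary. The saturable simulations of [10] lie in this range, and the wedges seen there require a different edge structure.

## 6. Conclusion

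The focusing dam break DSW does not depend on integrability or on the existence of Riemann invariants. It persists for all smooth nonlinearities close to the cubic one, and it has fitting relations of its own. The harmonic edge is selected by the zero of the nonlinear frequency shift. In the cubic case this zero coincides with the inflection point of the dispersion relation, but in general it does not. The soliton edge is determined by the variation (4.8) of a quantity that is a constant Riemann invariant in the integrable case.

Three questions remain open: the continuation of the DSW to strong perturbations, the center of the wedge when $f_*''(0)>0$, and the time scale on which solutions of (1.1) follow the modulation.
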